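\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{\bf A complete $r$-cross $t$-intersection theorem\\ for polar spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families $\F_1,\ldots,\F_r$ of generators of a finite classical polar space of rank $d$ are $r$-cross $t$-intersecting if $\dim(x_1\cap\cdots\cap x_r)\ge t$ whenever $x_i\in\F_i$ for all $i$. For fixed $r\geq2$ and large $d$, we classify the families with maximum product of sizes, and more generally with maximum weighted product. The result holds for every $t$, every field and all six types of polar spaces. Apart from one parity construction for $r=2$, the extremal families are stars or concentric balls, and for the ordinary product the change occurs near $t=(r-1)^2d/(r^2+1)$. We also classify the largest $r$-wise $t$-intersecting families for $r\ge3$ and large $d$. The starting point is an inequality, valid for all parameters in both polar spaces and vector spaces, which bounds the $r$ sizes simultaneously in terms of a single system of Frankl type.
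\end{abstract}

\section{Introduction}

Let $V$ be a vector space of finite dimension over $\mathbb F_q$. Write ${V\brack k}$ for the set of its $k$-subspaces, and ${n\brack k}$ for their number when $\dim V=n$. Suppose that $V$ carries a non-degenerate alternating, Hermitian or quadratic form. A subspace on which the form vanishes is called \emph{singular}, and so are its vectors. The singular subspaces form a \emph{finite classical polar space}. The maximal ones are its \emph{generators}, and their common dimension $d$ is its \emph{rank}. There are six types,
\[
Q^+(2d-1,q),\quad H(2d-1,q),\quad Q(2d,q),\quad W(2d-1,q),\quad H(2d,q),\quad Q^-(2d+1,q),
\]
with parameter $e=0,\frac12,1,1,\frac32,2$, respectively. Here $q$ is always the order of the field, so it is a square in the Hermitian cases. A singular $(d-j)$-subspace lies in
\[
N_j=\prod_{0\le i<j}(q^{i+e}+1)
\]
generators. With the distance $\partial(x,y)=d-\dim(x\cap y)$, the generators form the dual polar graph, a $q$-analogue of the hypercube. See \cite[Section 9.4]{BCN} for the standard facts used below.

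Families $\F_1,\ldots,\F_r$ of subspaces are \emph{$r$-cross $t$-intersecting} if $\dim(x_1\cap\cdots\cap x_r)\ge t$ for every choice of $x_i\in\F_i$. They are \emph{maximal} if none of them can be enlarged without losing this property. A single family is \emph{$r$-wise $t$-intersecting} if $r$ copies of it are $r$-cross $t$-intersecting. A \emph{$t$-cover} of a family is a subspace meeting every member in dimension at least $t$.

The largest $t$-intersecting uniform families are known for all parameters for sets \cite{AK} and for vector spaces \cite{FW,Tanaka}. Cao, Lu, Lv and Wang \cite{CLLW} considered $r$-cross $t$-intersecting families $\F_i\subseteq{V\brack k_i}$, where $k_1\ge\cdots\ge k_r$. They showed that stars maximize the product of the sizes if $n\ge k_1+k_2+t+1$, which gives part of a conjecture of Frankl and Tokushige \cite{FT}. Li, Lv and Wen \cite{LLW} extended this to $n\ge r(k_1+t)/(r-1)+1$ for $r\ge3$, and also treated $r$-wise $t$-intersecting families. See also \cite{ST}. These product theorems all concern ranges in which stars are extremal.

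For generators of a polar space, stars fail to be extremal for a positive proportion of the values of $t$, and the literature deals with the two ends of the range. The largest intersecting families were studied by Stanton \cite{Stanton} and by Pepe, Storme and Vanhove \cite{PSV}. Ihringer and Metsch \cite{IM} found the largest $t$-intersecting families when $d-t\le\sqrt{8d/5}-2$, with $8/9$ in place of $8/5$ if $q=2$. Ihringer \cite{Ihr} solved the product problem for $r=2$ and $t=1$ in all types except $H(2d-1,q)$. Yao and Wang \cite{YW} studied cross $t$-intersecting families in symplectic spaces, in a range where stars are extremal. In this paper we solve the product problem for generators for all $t$, once the rank is large in terms of $r$.

We first describe the families that occur. Throughout, $1\le t\le d$ and $D=d-t$. For singular subspaces $T,S$ and an integer $a\ge0$, write
\begin{align*}
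\C(T)&=\{x\text{ a generator}\mid T\subseteq x\},\\
\D(S,a)&=\{x\text{ a generator}\mid \dim(x\cap S)\ge\dim S-a\}.
\end{align*}
If $\dim S=d-j$, then counting the generators according to $x\cap S$ gives
\begin{equation}\label{size}
|\D(S,a)|=N_j\sum_{i=0}^a{d-j\brack i}q^{i(j+e)+\binom i2}.
\end{equation}
We call $\C(T)$ a \emph{star}. For a generator $g$, the family $\D(g,a)$ is the \emph{ball} of radius $a$ about $g$, and we denote its size by $B_a$. If $\dim S\geq t+a_1+\cdots+a_r$, then the families $\D(S,a_i)$ are $r$-cross $t$-intersecting. Our first theorem says that these systems of Frankl type, and their analogues in vector spaces, essentially dominate all others.

\begin{thm}\label{main1}
For every $r\ge2$ there is a constant $C$ such that the following hold for all non-empty $r$-cross $t$-intersecting families $\F_1,\ldots,\F_r$.
\begin{enumerate}[\rm(i)]
\item If they consist of generators of a polar space of rank $d\ge2$, then there are a singular subspace $S$ and integers $a_i\ge0$ with $\dim S=t+\sum_i a_i$ such that
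\[
|\F_i|\le q^{Cd\log_2d}\,|\D(S,a_i)|\qquad(1\le i\le r).
\]
\item If $\F_i\subseteq{V\brack k_i}$ and $\dim V=n\ge2$, then there are a subspace $S$ and integers $a_i\ge0$ with $\dim S\ge t+\sum_i a_i$ such that
\[
|\F_i|\le q^{Cn\log_2n}\left|\left\{x\in{V\brack k_i}\;\middle|\;\dim(x\cap S)\ge\dim S-a_i\right\}\right|\qquad(1\le i\le r).
\]
\end{enumerate}
\end{thm}

The exponents of $q$ in these sizes are quadratic in $d$ or $n$. So Theorem \ref{main1} determines, to leading order, the whole set of achievable vectors $(\log_q|\F_1|,\ldots,\log_q|\F_r|)$.

Our main theorem is exact, and needs one more construction. The generators of $Q^+(2d-1,q)$ fall into two classes, and two generators are in the same class exactly when their distance is even. Fix a singular $(t-1)$-subspace $T$. Let each of $\F_1,\F_2$ be the intersection of $\C(T)$ with a class, where the two classes are equal if $D$ is even and different if $D$ is odd. These families are cross $t$-intersecting, and we call them a \emph{parity pair} with vertex $T$. A parity pair of $Q(2d,q)$ is a parity pair of a hyperplane section $Q^+(2d-1,q)$. For even $q$, parity pairs of $W(2d-1,q)$ are defined through its isomorphism with $Q(2d,q)$. In every case both families have size $\prod_{i=1}^D(q^i+1)$.

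\begin{thm}\label{main2}
Let $r\ge2$, and let $w_1,\ldots,w_r$ be positive real numbers with sum $1$. There is a number $d_0$, depending only on $r$ and the $w_i$, such that the following holds in every finite classical polar space of rank $d\ge d_0$ and for every $1\le t\le d$. If $\F_1,\ldots,\F_r$ are $r$-cross $t$-intersecting families of generators, then
\[
\prod_{i=1}^r|\F_i|^{w_i}\le\max\left\{N,\ \max_{a_1+\cdots+a_r=D}\ \prod_{i=1}^rB_{a_i}^{w_i}\right\},
\]
where $N=N_{D+1}/2$ if $r=2$ and $e=0$, and $N=N_D$ otherwise. The bound is attained, and equality holds only in the following cases.
\begin{enumerate}[\rm(i)]
\item $\F_1=\cdots=\F_r=\C(T)$ for a singular $t$-subspace $T$.
\item $\F_i=\D(g,a_i)$ for a generator $g$ and integers $a_i\ge0$ with sum $D$.
\item $r=2$, and $\F_1,\F_2$ is a parity pair.
\end{enumerate}
\end{thm}

The sequence $B_a$ is log-concave, so equal weights give the sharp bound
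\[
\prod_{i=1}^r|\F_i|\le\max\left\{N^r,\ \prod_{i=0}^{r-1}B_{\lfloor(D+i)/r\rfloor}\right\}.
\]
By (\ref{size}), the two terms change order near $t=\frac{(r-1)^2}{r^2+1}d$, and the first is larger for smaller $t$. The special case $r=2$, $t=1$ settles, in large rank, the Hermitian case left open in \cite{Ihr}.

When $r$ does not divide $D$, the optimal balls have different radii. So the problem for a single family has a different answer.

\begin{thm}\label{main3}
Let $r\ge3$, and let $d$ be sufficiently large in terms of $r$. Let $1\le t\le d$ and $a=\lfloor D/r\rfloor$. If $\F$ is an $r$-wise $t$-intersecting family of generators of a finite classical polar space of rank $d$, then
\[
|\F|\le\max\{|\C(T)|,\ |\D(S,a)|\},
\]
where $T$ and $S$ are singular subspaces of dimensions $t$ and $t+ra$. The bound is attained, and only by families of these two forms.
\end{thm}

\begin{rema}
We do not compute the bounds on $d$, and Theorems \ref{main2} and \ref{main3} say nothing about small ranks. Several ingredients are adapted from earlier work. The count of orthogonal tuples in Lemma \ref{tuples} follows an argument of Alon and R\"odl \cite{AR}, and Proposition \ref{rough} uses dependent random choice \cite{FS}. Proposition \ref{stars} combines the spread approximation of Kupavskii and Zakharov \cite{KZ} with the $t$-cover method of \cite{CLLW}. Lemma \ref{global} is a level-one inequality in the spirit of global hypercontractivity \cite{KLM}. We prove it directly, using Kashiwara's form of a triple of Lagrangian subspaces \cite{LV}.
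\end{rema}

Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 2, 3 and 4. Section 5 collects the inequalities that these proofs use, and does not depend on Sections 2--4.

\section{The sizes of $r$-cross $t$-intersecting families}

From now on $\log$ means $\log_q$, and $L=\log_2d$. Implied constants depend only on $r$ and the weights. For $X\subseteq V$, the symbol $|X|$ counts vectors. We write $\langle\cdot,\cdot\rangle$ for the sesquilinear form, or for the polarization of the quadratic form. For even $q$ we use $W(2d-1,q)$ in place of $Q(2d,q)$ unless stated otherwise. Thus $\langle\cdot,\cdot\rangle$ is non-degenerate, and $|V|\le q^{2d+2}$. Set
\[
\phi(j,a)=\frac{j^2}2+ad-\frac{a^2}2 .
\]
If $\dim S=d-j$ and $a\le d-j$, then $\log|\D(S,a)|=\phi(j,a)+O(d)$ by Lemma \ref{counts}.

\begin{lemma}\label{tuples}
Let $m\le 2d+2$ and $0\le b\le\min\{m,d\}$ be integers, and let $\Sigma$ be a set of at most $q^m$ singular vectors. If every member of a family $\mathcal G$ of generators contains at least $q^b$ vectors of $\Sigma$, then
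\[
\log|\mathcal G|\le\phi\bigl(|d-m|,\ \min\{m,d\}-b\bigr)+O(dL).
\]
\end{lemma}

\begin{proof}
Let $P$ be the number of $b$-tuples of pairwise orthogonal vectors of $\Sigma$. Each member of $\mathcal G$ contains at least $\prod_{i<b}(q^b-q^i)\ge q^{b^2}/4$ such tuples that are linearly independent. Each independent tuple lies in $N_{d-b}$ generators. Hence
\[
\log|\mathcal G|\le\log P-b^2+(d-b)^2/2+O(d).
\]
If $m\le d$, the result follows from $P\le q^{mb}$. If $m>d$, it suffices to prove
\begin{equation}\label{Pbound}
\log P\le bd+(m-d)^2/2+O(dL).
\end{equation}

Close $\Sigma$ under scalar multiplication, so that $|\Sigma|\le q^{m+1}$. Let $\chi$ be a non-trivial additive character of $\mathbb F_q$. For a set $X$ closed under scalars, put $\widehat X(v)=\sum_{u\in X}\chi(\langle u,v\rangle)$. Then
\[
|X\cap v^\perp|=\frac{|X|}q+\frac{q-1}q\widehat X(v),\qquad \sum_{v\in V}|\widehat X(v)|^2=|V||X|.
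\]
So at most $q^2d^2|V|/|X|$ vectors $v$ satisfy $|X\cap v^\perp|>(1+1/d)|X|/q$.

Choose $v_1,\ldots,v_b$ in turn, with $v_{i+1}\in X_i=\Sigma\cap v_1^\perp\cap\cdots\cap v_i^\perp$. Call this choice \emph{regular} if $|X_i|>q^d$ and $|X_{i+1}|\le(1+1/d)|X_i|/q$. An irregular choice can be made in at most $d^2q^{d+4}$ ways. A choice preceded by $s$ regular ones can be made in at most $3q^{m+1-s}$ ways. There are $2^b$ patterns of regular choices, and $\sum_{s<k}(m+1-d-s)\le(m-d)^2/2+O(d)$ for every $k$. This gives (\ref{Pbound}).
\end{proof}

For a non-empty family $\F$, let $h_\F(v)$ be the proportion of its members containing $v$. If $x_i\in\F_i$ are chosen uniformly and independently, then
\[
\E|x_1\cap\cdots\cap x_r|=\sum_{v\in V}\prod_{i=1}^rh_{\F_i}(v).
\]

\begin{lemma}\label{levels}
Let $\F_1,\ldots,\F_r$ be non-empty families of generators with $\E|x_1\cap\cdots\cap x_r|\ge q^t$. Then there are integers $m$ and $0\le b_i\le\min\{m,d\}$, a set $\Sigma$ of at most $q^m$ singular vectors, and subfamilies $\F_i'\subseteq\F_i$ such that the following hold.
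\begin{enumerate}[\rm(i)]
\item $|\F_i'|\ge q^{-d}|\F_i|$, and $|x\cap\Sigma|\ge q^{b_i}$ for all $x\in\F_i'$. If $b_i>0$, then $h_{\F_i}\ge q^{b_i-m}$ on $\Sigma$.
\item The numbers $j=|d-m|$ and $a_i=\min\{m,d\}-b_i$ satisfy
\[
j+\sum_ia_i\le D-(r-2)\max\{m-d,0\}+O(L),\qquad \log|\F_i|\le\phi(j,a_i)+O(dL).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the vectors on which all $h_{\F_i}$ are positive according to the integers $s_i$ with $q^{-s_i-1}<h_{\F_i}(v)\le q^{-s_i}$. Since $0\le s_i\le\log N_d$, there are $d^{O(1)}$ classes. Let $\Sigma$ consist of the zero vector and the class that contributes most to the expectation. Put $m=\lceil\log|\Sigma|\rceil$. Then $m\ge t+\sum_is_i-O(L)$. So the numbers $b_i=\max\{0,m-s_i-3\}$ satisfy
\begin{equation}\label{budget}
\sum_i(m-b_i)\le m-t+O(L).
\end{equation}

If $b_i=0$, take $\F_i'=\F_i$. Otherwise the average of $|x\cap\Sigma|$ over $\F_i$ is at least $q^{m-s_i-2}=q^{b_i+1}$. As $|x|=q^d$, a proportion at least $q^{-d}$ of the members satisfy $|x\cap\Sigma|\ge q^{b_i}$. This proves (i). The first inequality in (ii) is a rewriting of (\ref{budget}), and the second follows from Lemma \ref{tuples}.
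\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
(i) Take $j$ and the $a_i$ from Lemma \ref{levels}. By increasing $j$, or by decreasing these numbers by a total of $O(L)$, we can arrange that $j+\sum_ia_i=D$. This lowers each $\phi(j,a_i)$ by at most $O(dL)$. Any singular $(d-j)$-subspace $S$ now works.

(ii) The proof of Lemma \ref{levels}(i) does not use the form. It gives $m\le n$ and $0\le b_i\le\min\{m,k_i\}$ with
\[
\Delta:=\sum_i(m-b_i)-(m-t)\le O(\log_2n).
\]
Counting independent tuples as in Lemma \ref{tuples}, we get $\log|\F_i|\le\psi_i+O(n)$, where
\[
\psi_i=b_i(m-b_i)+(k_i-b_i)(n-k_i).
\]
While $\Delta>0$, make one of the following moves. If some $b_i<\min\{m,k_i\}$, increase it by one. Otherwise, if $m<t$, increase $m$ and all $b_i$ by one. In the remaining case at least two of the $k_i$ are less than $m$, because $k_i\ge t$. Then decrease $m$ by one and reset $b_i=\min\{m,k_i\}$. Each move lowers $\Delta$ and changes each $\psi_i$ by $O(n)$.

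At the end, take an $m$-subspace $S$ and put $a_i=m-b_i$. If $k_i-b_i>n-m$, then every $k_i$-subspace meets $S$ in dimension at least $b_i$. Otherwise the number meeting it in dimension exactly $b_i$ is $q^{(m-b_i)(k_i-b_i)}{m\brack b_i}{n-m\brack k_i-b_i}\ge q^{\psi_i}$.
\end{proof}

\section{$r$-cross $t$-intersecting families with maximum product}

In this section and the next we consider a sequence of $r$-cross $t$-intersecting systems with $d\to\infty$. The number $r$ and the weights are fixed, while $q$ and $t$ vary arbitrarily. It suffices to show that every sequence of extremal systems has a subsequence of the stated form. So we pass to subsequences freely. In particular, we assume that the type and the parity of $q$ are fixed and that $D/d\to\delta$. The symbols $o$ and $\Omega$ refer to this sequence, and are uniform over the vectors and subspaces under consideration.

The system is \emph{nearly optimal} if
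\[
\sum_iw_i\log|\F_i|\ge(f^*(\delta)-o(1))d^2,
\]
where $f^*$ is defined in Lemma \ref{opt}. Comparison with the systems $\D(S,a_i)$ shows that extremal systems are nearly optimal.

\subsection{The approximate structure}

For singular subspaces $U$ and $Y$, put $\pi_UY=((Y\cap U^\perp)+U)/U$. This is a singular subspace of the polar space $U^\perp/U$, and it is a generator if $Y$ is. For $x\in\C(U)$ we have
\begin{equation}\label{proj}
\dim(x\cap Y)\le\dim(U\cap Y)+\dim(\pi_Ux\cap\pi_UY).
\end{equation}
Call $U$ \emph{rich} for $\F$ if $|\F\cap\C(U)|\ge q^{-o(d^2)}|\C(U)|$. A subspace of codimension $o(d)$ in a rich subspace is again rich.

\begin{lemma}\label{rich}
If $U$ is rich for $\F$ and $Y$ is singular, then $\dim(x\cap Y)\le\dim(U\cap Y)+o(d)$ for some $x\in\F$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{counts}(iv) to a generator of $U^\perp/U$ containing $\pi_UY$, and use (\ref{proj}).
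\end{proof}

\begin{prop}\label{rough}
A nearly optimal sequence has a subsequence satisfying one of the following.
\begin{enumerate}[\rm(A)]
\item We have $\delta>\max_iw_i$ and $\log|\F_i|\ge D^2/2-o(d^2)$ for all $i$. There is a singular subspace $T_0$ of dimension $t+o(d)$ such that $\dim(x\cap T_0)\ge t-o(d)$ for all $x\in\bigcup_i\F_i$.
\item We have $\delta<1$. There are a generator $c$ and integers $a_i\ge0$ with sum $D$ such that $\log|\F_i|\ge\phi(0,a_i)-o(d^2)$ and $\partial(x,c)\le a_i+o(d)$ for all $i$ and all $x\in\F_i$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\delta=0$, then (B) holds for any $c\in\F_1$, since all members are within distance $2D$ of $c$. Let $\delta>0$, and apply Lemma \ref{levels}. We may assume that $(j,a_1,\ldots,a_r)/d$ converges. By near optimality, the limit is a maximum point in Lemma \ref{opt}, and $\log|\F_i|=\phi(j,a_i)+o(d^2)$ for each $i$. Hence $j+\sum_ia_i=D+o(d)$. Moreover, either $j=o(d)$ and $\delta<1$, or $j=D+o(d)$ and $\delta>\max_iw_i$. If $\delta=1$, then (A) holds with $T_0=0$. So assume that $t=\Omega(d)$.

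Call $(Z,a)$ a \emph{centre} of a family $\F$ if $Z$ is singular and, for every $s\ge t/2$, every singular $s$-cover $Y$ of $\F$ satisfies
\[
\dim(Y\cap Z)\ge s+a-o(d).
\]
We show that each $\F_i$ has a centre $(Z_i,a_i)$ with $\dim Z_i=d-j+o(d)$. Fix $i$, and write $\F,\F',b$ for $\F_i,\F_i',b_i$.

\case{Case 1.} $j=D+o(d)$ and $m\le d$.

Here $m$ and $b$ are both $t+o(d)$. By the count in Lemma \ref{tuples}, some independent $b$-tuple from $\Sigma$ lies in at least $q^{b^2-mb}|\F'|/4$ members of $\F'$. Its span $Z$ is rich, and $(Z,0)$ is a centre by Lemma \ref{rich}.

\case{Case 2.} $j=D+o(d)$ and $m>d$.

Lemma \ref{levels}(ii) forces $r=2$, so $\delta>1/2$. Also $m=d+D+o(d)$ and $b=d-o(d)$. Lemma \ref{tuples} has the following consequence.
\begin{itemize}
\item[$(*)$] If each of $q^{D^2/2-o(d^2)}$ generators contains $q^{d-o(d)}$ vectors of a set $X$ of singular vectors, then $|X|\ge q^{d+D-o(d)}$.
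\end{itemize}
Put $\Sigma_p=\{v\in\Sigma\mid v-p\in\Sigma\}$ and $\theta=q^{2b-d}/2=q^{d-o(d)}$. For $x\in\F'$ we have $\sum_{p\in x}|x\cap\Sigma_p|=|x\cap\Sigma|^2\ge q^{2b}$. So at least $\theta$ vectors $p\in x$ are \emph{good for $x$}, meaning that $|x\cap\Sigma_p|\ge\theta$. Call $p$ \emph{popular} if it is good for at least $|\F'|/|V|$ members of $\F'$. On average a member has at most one good vector that is not popular. Thus at least half of the members contain $\theta-2$ or more popular vectors.

By $(*)$, there are at least $q^{d+D-o(d)}$ popular vectors. By $(*)$ again, $|\Sigma_p|\ge q^{d+D-o(d)}$ for each of them. So the equation $v_1-v_2=v_3-v_4$ has at least $q^{3(d+D)-o(d)}$ solutions in $\Sigma$. On $\Sigma$ we have $h_\F\ge q^{-D-o(d)}$. For independent uniform $x_1,\ldots,x_4\in\F$, it follows that
\[
q^{3d-D-o(d)}\le\sum_{v_1-v_2=v_3-v_4}\ \prod_{l=1}^4h_\F(v_l)=\E\frac{q^{4d}}{|x_1+\cdots+x_4|}\le q^{2d+8}\,\E|x_1\cap\cdots\cap x_4|.
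\]
The last step uses that $x_l$ has codimension at most $2$ in $x_l^\perp$.

We can therefore apply Lemma \ref{levels} to four copies of $\F$, with $t-o(d)$ in place of $t$. Let $m',j',a_1',\ldots,a_4'$ be the resulting numbers, and let $a'=\min_la_l'$. Then $j'+4a'\le D+o(d)$, so
\[
\frac{D^2}2-o(d^2)\le\phi(j',a')\le\frac{(D-4a')^2}2+a'd+o(d^2)\le\frac{D^2}2-a'(2D-d)+o(d^2).
\]
Since $\delta>1/2$, we get $a'=o(d)$ and then $j'=D+o(d)$. Lemma \ref{levels}(ii) with $r=4$ now shows that $m'\le d$ and that all $a_l'$ are $o(d)$. So the argument of Case 1 applies to $\F$.

\case{Case 3.} $j=o(d)$.

Here $m=d+o(d)$ and $b=d-a_i+o(d)=\Omega(d)$. Count the pairs formed by a member $x\in\F'$ and an independent $b$-tuple in $x\cap\Sigma$. There are at least $q^{b^2}|\F'|/4\ge q^{bd-o(d^2)}N_{d-b}$ of them. Since $|\Sigma|^b\le q^{bd+o(d^2)}$, there is a set $\mathcal T\subseteq\Sigma^b$ of at least $q^{bd-o(d^2)}$ independent tuples with rich spans. Choose $\varepsilon\to0$ with
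\[
\varepsilon\ge1/d,\qquad|\mathcal T|\ge q^{-\varepsilon d^2}|\Sigma|^b,\qquad|\Sigma|\ge q^{(1-\varepsilon)d}.
\]
Put $\eta=\varepsilon^{1/3}$, $u=\lceil\eta d\rceil$, $p=\lceil2/\eta\rceil$ and $b'=b-u$.

Pick $\beta_1,\ldots,\beta_p\in\Sigma^u$ uniformly and independently. Let $\mathcal T'$ be the set of $\alpha\in\Sigma^{b'}$ with $(\alpha,\beta_l)\in\mathcal T$ for all $l$. By Jensen's inequality, $\E|\mathcal T'|\ge q^{-p\varepsilon d^2}|\Sigma|^{b'}$. If the entries of the $\beta_l$ span a space of dimension at most $(1-\eta)d$, then at least $d$ of the first $2d$ entries lie in the span of their predecessors. This has probability at most $4^dq^{-(\eta-\varepsilon)d^2}=o(q^{-p\varepsilon d^2})$. So we can fix the $\beta_l$ such that their span has dimension more than $(1-\eta)d$ and $|\mathcal T'|\ge q^{b'd-o(d^2)}$.

Let $M$ be the orthogonal complement of this span, and let $M_0=M\cap M^\perp$. Then $\dim M\le d+o(d)$, and $\mathcal T'$ consists of pairwise orthogonal tuples in $M$. At most $2^dq^{b'\dim M-\binom k2}$ such tuples have $k$ entries that are independent modulo $M_0$, because the $l$-th of these entries satisfies $l-1$ independent linear conditions in $M$. For a suitable $k=o(d)$, this number is at most $|\mathcal T'|/2$.

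The singular vectors of $M_0$ form a singular subspace. Let $Z$ be a generator containing it, and put $b''=b'-k$. For at least half of the tuples in $\mathcal T'$, the span contains a $b''$-subspace of $Z$, and this subspace is rich. A given $b''$-subspace arises from at most $|V|^kq^{b'^2}$ tuples. Hence $Z$ has at least $q^{b(d-b)-o(d^2)}$ rich $b''$-subspaces.

Now let $Y$ be a singular $s$-cover of $\F$ with $s\ge t/2$, and put $y=\dim(Y\cap Z)$. By Lemma \ref{rich}, each of these rich subspaces meets $Y\cap Z$ in dimension at least $s'=s-o(d)$. The number of $b''$-subspaces of $Z$ with this property is at most
\[
{y\brack s'}{d-s'\brack b''-s'}\le16\,q^{b''(d-b'')+s'(y-s'-d+b'')}.
\]
As $s'=\Omega(d)$, we obtain $y\ge s+d-b-o(d)$. So $(Z,a_i)$ is a centre.

\medskip
In all three cases we now have centres $(Z_i,a_i)$ with $\dim Z_i=t+\sum_la_l+o(d)$. Induction on $|I|$ shows that, for every $I\subseteq\{1,\ldots,r\}$ and all $x_l\in\F_l$,
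\[
\dim\Bigl(\bigcap_{i\in I}Z_i\cap\bigcap_{l\notin I}x_l\Bigr)\ge t+\sum_{i\in I}a_i-o(d).
\]
Taking $|I|=r$, we see that $\bigcap_iZ_i$ has codimension $o(d)$ in each $Z_i$. Taking $|I|=r-1$ then gives $\dim(x\cap Z_1)\ge\dim Z_1-a_l-o(d)$ for all $x\in\F_l$. This is (A) in Cases 1 and 2. In Case 3 it is (B), after the $a_i$ are changed by $o(d)$.
\end{proof}

\subsection{Families close to balls}

\begin{lemma}\label{step}
Let $z$ be a generator, $Y$ a singular subspace, and $k=\dim(z\cap Y)$.
\begin{enumerate}[\rm(i)]
\item The minimum of $\dim(x\cap Y)$ over $x\in\D(z,\rho)$ is $\max\{k-\rho,0\}$.
\item There is a set of at most $q^{d-k+2}$ neighbours of $z$ such that every generator $x$ with $\dim(x\cap Y)>k-\partial(z,x)$ is at distance $\partial(z,x)-1$ from one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that a singular vector orthogonal to a generator lies in that generator.

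(i) The lower bound is clear. If $k>0$, take a hyperplane $H$ of $z$ not containing $z\cap Y$, and a generator $z'\ne z$ through $H$. Then $z'\cap Y$ is orthogonal to $H+(z\cap Y)=z$. So $z'\cap Y=H\cap Y$, which has dimension $k-1$. Repeat this step.

(ii) Take the neighbours of $z$ that contain $z\cap Y$. There are at most $q^{d-k+e}$ of them. Suppose that $(z\cap x)+(z\cap Y)=z$. Then $x\cap Y\subseteq z$, so $\dim(x\cap Y)=k-\partial(z,x)$, contrary to the assumption on $x$. Hence some hyperplane $H$ of $z$ contains both $z\cap x$ and $z\cap Y$. Since $\dim(H^\perp\cap x)=\dim(z\cap x)+1$, the generator $H+(H^\perp\cap x)$ is the required neighbour.
\end{proof}

\begin{lemma}\label{balls}
Suppose that the families are maximal and satisfy {\rm(B)}. Then there are non-negative integers $\rho_i=a_i+o(d)$ with $j:=D-\sum_i\rho_i\ge0$, and non-empty sets $X_i$ of generators at distance $o(d)$ from $c$, such that the following hold.
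\begin{enumerate}[\rm(i)]
\item $|X_i|\le q^{j\cdot o(d)}$, and $\dim(g_1\cap\cdots\cap g_r)\ge d-j$ for all $g_i\in X_i$.
\item At most $q^{j\cdot o(d)-\Omega(d)}B_{\rho_i}$ members of $\F_i$ lie outside $\bigcup_{g\in X_i}\D(g,\rho_i)$.
\end{enumerate}
In particular, $|\F_i|\le(1+o(1))q^{j\cdot o(d)}B_{\rho_i}$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\to0$ with $\varepsilon\ge1/d$ such that the errors in (B) are at most $\varepsilon d^2$ and $\varepsilon d$. Put $k=\lceil\sqrt\varepsilon\,d\rceil$.

\case{Step 1.} All but $q^{-\Omega(d)}|\F_i|$ members of $\F_i$ lie in a ball $\D(z,\rho)\subseteq\F_i$ with $\partial(z,c)\le k$ and $\rho\ge a_i-2k$.

Let $\mathcal Y_i$ be the set of subspaces $\bigcap_{l\ne i}x_l$ with $x_l\in\F_l$. Each of them meets $c$ in dimension at least $t+a_i-o(d)$. By maximality, for each pair $(z,\rho)$ with $\D(z,\rho)\not\subseteq\F_i$ we can fix $Y\in\mathcal Y_i$ with $\dim(z\cap Y)<t+\rho$.

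Given $x\in\F_i$, walk from $c$ towards $x$ as follows. At a generator $z$, put $\rho=\partial(z,x)$, and stop if $\D(z,\rho)\subseteq\F_i$. Otherwise use Lemma \ref{step}(ii), with the fixed $Y$, to move one step closer to $x$. In each of the first $k$ steps there are at most $q^{d-t-a_i+o(d)}$ possible moves. So, by Lemma \ref{counts}(iii), the number of $x$ with $\partial(c,x)=\rho_0$ whose walk takes at least $k$ steps is at most
\[
q^{k(d-t-a_i+o(d))}B_{\rho_0-k}\le q^{-k(t-o(d))}B_{\rho_0}\le q^{-k(t-o(d))+O(\varepsilon d^2)}|\F_i|.
\]
The last expression also bounds the number of $x$ with $\partial(c,x)<a_i-k$. Since $kt=\Omega(\sqrt\varepsilon\,d^2)$, Step 1 follows.

\case{Step 2.} A few balls cover all those found in Step 1.

Let $\mathcal X_i$ be the set of pairs $(z,\rho)$ from Step 1. It is non-empty. By Lemma \ref{step}(i), any pairs $(g_i,\rho_i')\in\mathcal X_i$ satisfy
\begin{equation}\label{compat}
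\dim(g_1\cap\cdots\cap g_r)\ge t+\rho_1'+\cdots+\rho_r'.
\end{equation}
Enlarge the sets $\mathcal X_i$ until they are maximal subject to (\ref{compat}), adding to $\mathcal X_i$ only pairs of radius at least $\max\{0,a_i-2k\}$. The right side of (\ref{compat}) is at least $d-2rk$. Hence all generators in these pairs are within $o(d)$ of $c$, and all radii in $\mathcal X_i$ are $a_i+o(d)$. Let $\rho_i$ be the largest radius in $\mathcal X_i$, and let $X_i=\{g\mid(g,\rho_i)\in\mathcal X_i\}$. Then (\ref{compat}) gives $j\ge0$ and the second part of (i).

Call $(g,\rho)\in\mathcal X_i$ \emph{reduced} if $(z,\rho+\partial(z,g))\notin\mathcal X_i$ for all $z\ne g$. Every ball of $\mathcal X_i$ is contained in a reduced one, and all pairs of radius $\rho_i$ are reduced. We count the reduced pairs of radius $\rho=\rho_i-s$.

Fix $l\ne i$ and $z_0\in X_l$. By (\ref{compat}), $\partial(z_0,g)\le j+s=o(d)$. Walk from $z_0$ to $g$. At a generator $z\ne g$, maximality gives pairs in the other sets that violate (\ref{compat}) together with $(z,\rho+\partial(z,g))$. They can be chosen depending only on $z$, $\rho$ and $\partial(z,g)$. The intersection $Y$ of their generators satisfies
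\[
\dim(g\cap Y)>\dim(z\cap Y)-\partial(z,g),\qquad\dim(z\cap Y)\ge\dim(g\cap Y)-\partial(z,g)\geq d-o(d).
\]
So Lemma \ref{step}(ii) leaves $q^{o(d)}$ possible moves. It follows that there are at most $q^{(j+s)o(d)}$ reduced pairs of radius $\rho_i-s$. The case $s=0$ completes (i). Since $B_{\rho_i-s}\le q^{-s(t-2)}B_{\rho_i}$, summing over $s\ge1$ and using Step 1 gives (ii).
\end{proof}

\begin{lemma}\label{test}
Assume {\rm(B)}. Let $g_1,\ldots,g_r$ be generators with $\partial(g_l,c)\le a_l+o(d)$ for all $l$, and suppose that $\partial(g_i,c)=o(d)$ for some $i$. Let $\rho=a_i+o(d)$, and let $\A\subseteq\D(g_i,\rho)$ have size at least $q^{-t/2}B_\rho$. Then replacing $g_i$ by a suitable member of $\A$ lowers $\dim(g_1\cap\cdots\cap g_r)$ by $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. Put $Y=\bigcap_{l\ne i}g_l$ and $k=\dim(g_i\cap Y)$, so that $k\ge t+\rho-o(d)$. By Lemma \ref{step}(ii), the number of $x\in\D(g_i,\rho)$ with $\dim(x\cap Y)>k-\rho$ is at most $(q^{d-k+2}+1)B_{\rho-1}\le q^{-t+o(d)}B_\rho<|\A|$.
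\end{proof}

\subsection{Families close to stars}

In this subsection we assume (A). If $r=2$, we also assume that the polar space is $Q^+(2d-1,q)$, $H(2d-1,q)$, or $W(2d-1,q)$ with $q$ odd. Put $\kappa=1$ if $r=2$ and $e=0$, and $\kappa=0$ otherwise.

A \emph{piece} with \emph{core} $R$ is a family $\A\subseteq\C(R)$ such that
\begin{itemize}
\item $R$ is rich for $\A$;
\item both $R$ and $R\cap T_0$ have dimension $t+o(d)$;
\item $h_\A(v)\le q^{-\Omega(d)}$ for all $v\notin R$.
\end{itemize}

\begin{lemma}\label{pieces}
If $\A_1,\ldots,\A_r$ are pieces with cores $R_1,\ldots,R_r$, then there are $x_i\in\A_i$ with $\dim(x_1\cap\cdots\cap x_r)\le\dim(R_1\cap\cdots\cap R_r)+\kappa$.
\end{lemma}

\begin{proof}
Put $R=\bigcap_iR_i$ and $M=\sum_iR_i$, so that $\dim(M/R)=o(d)$. If $M'\supseteq R_i$ and $\dim(M'/R_i)=o(d)$, then almost all $x\in\A_i$ satisfy $x\cap M'=R_i$, by a union bound over the cosets of $R_i$ in $M'$. After discarding a few members, we may thus assume that $x\cap M=R_i$ for all $x\in\A_i$.

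Suppose that $r\ge3$. Take any $x_1\in\A_1$. By Lemma \ref{rich}, some $x_2\in\A_2$ has $\dim(x_1\cap x_2)\le t+o(d)$. Choose $x_3\in\A_3$ with $x_3\cap(M+(x_1\cap x_2))=R_3$, and choose the other $x_i$ arbitrarily. Then $\bigcap_ix_i\subseteq M$, and so $\bigcap_ix_i=R$.

Suppose that $r=2$. The subspace $U=R_1+(R_2\cap R_1^\perp)$ is singular, and $U^\perp/U$ has rank $n=D+o(d)$. For $x_i\in\A_i$ we have $x_1\cap x_2\subseteq U^\perp$ and $x_1\cap x_2\cap U=R$. Hence
\[
\dim(x_1\cap x_2)\le\dim R+\dim(\pi_Ux_1\cap\pi_Ux_2).
\]
Let $\nu_i$ be the distribution of $\pi_Ux_i$ for uniform $x_i\in\A_i$. We check the hypotheses of Lemma \ref{global}. By Witt's theorem, the fibres of $\pi_U$ on $\C(R)$ have equal size, which is $q^{o(d^2)}$. So $\nu_i\le q^{o(n^2)}/N_n$ everywhere. If $v\in U^\perp\setminus U$, then $v+U$ is disjoint from $R_i$, because $R_i\cap U^\perp\subseteq U$. It is also a union of $q^{o(d)}$ cosets of $R$. So $x_i$ meets $v+U$ with probability at most $q^{-\Omega(n)}$.

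Lemma \ref{global} and the Cauchy--Schwarz inequality now give
\[
\E|\pi_Ux_1\cap\pi_Ux_2|\le1+q^{1-e}+o(1).
\]
In each of the three types, $1+q^{1-e}\le q^{1+\kappa}-1$. So some pair has $\dim(\pi_Ux_1\cap\pi_Ux_2)\le\kappa$.
\end{proof}

\begin{prop}\label{stars}
If $\prod_i|\F_i|^{w_i}\ge N$, then the families are as in Theorem \ref{main2}{\rm(i)} when $\kappa=0$, and they form a parity pair when $\kappa=1$.
\end{prop}

\begin{proof}
Put $t_*=t-\kappa$ and $N_*=N_{D+\kappa}$, so that $N=N_*/2^\kappa$.

\case{Step 1.} All but $o(|\F_i|)$ members of $\F_i$ can be partitioned into pieces.

For some $t'=t-o(d)\le t$, every member contains one of the $q^{o(d^2)}$ subspaces of dimension $t'$ of $T_0$. Suppose that the set $\mathcal G$ of members not yet used has size at least $|\F_i|/d$. Then one of these subspaces $U$ is rich for $\mathcal G$. Choose a singular subspace $R\supseteq U$ that is maximal subject to
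\[
|\mathcal G\cap\C(R)|\ge q^{-uD/4}|\mathcal G\cap\C(U)|,\qquad u=\dim(R/U).
\]
By Lemma \ref{counts}(i), $|\C(R)|\le q^{-u(D-1)/2}|\C(U)|$, so $u=o(d)$. By maximality, each $v\notin R$ lies in a proportion less than $q^{-D/4}$ of $\mathcal G\cap\C(R)$. So this family is a piece. Remove it and repeat.

Let $\mathcal R_i$ be the set of cores obtained from $\F_i$. By Lemma \ref{pieces}, the families $\mathcal R_1,\ldots,\mathcal R_r$ are $r$-cross $t_*$-intersecting. All cores have dimension at most $t_*+k$ for some $k=o(d)$.

\case{Step 2.} Each $\mathcal R_i$ has a $t_*$-cover of dimension $t_*$.

Let $Z_i$ be a $t_*$-cover of $\mathcal R_i$ of least dimension $t_*+\alpha_i$, and put $\sigma_i=\sum_{l\ne i}\alpha_l$. Let $\mathcal Y_i$ be the set of subspaces $\bigcap_{l\ne i}R_l$ with $R_l\in\mathcal R_l$. Its members are $t_*$-covers of $\mathcal R_i$, so $\alpha_i\le k$. For $s\ge t_*$, every $s$-cover of $\mathcal R_l$ has dimension at least $s+\alpha_l$, since its subspaces of codimension $s-t_*$ are $t_*$-covers. Applying this for each $l\ne i$ in turn, we see that every $t_*$-cover of $\mathcal Y_i$ has dimension at least $t_*+\sigma_i$.

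Each $R\in\mathcal R_i$ contains a $t_*$-subspace $U$ of $Z_i$, and there are at most $q^{\alpha_i(t+2)}$ of these. As long as $\dim U<t_*+\sigma_i$, choose $Y\in\mathcal Y_i$, depending only on $U$, with $\dim(U\cap Y)<t_*$. Then enlarge $U$ by a vector of $(R\cap Y)\setminus U$. We have $\dim(U\cap Y)\ge t_*-k$ and $\dim Y\le t_*+k$, so there are at most $q^{2k}$ possible enlargements. Therefore
\[
|\F_i|\le(1+o(1))\,q^{\alpha_i(t+2)+2k\sigma_i}N_{D+\kappa-\sigma_i}\le(1+o(1))\,q^{\alpha_i(t+2)-\sigma_i(D-o(d))}N_*.
\]
The weighted sum of the last exponents is $\sum_i\alpha_i(w_id-D+o(d))$. By (A), this is at most $-\Omega(d)\sum_i\alpha_i$. Since $\prod_i|\F_i|^{w_i}\ge N_*/2$, all $\alpha_i$ are zero.

\case{Step 3.} The exact structure.

Almost all of $\F_i$ lies in $\C(Z_i)$, so $|\F_i|\le(1+o(1))N_*$. The hypothesis then shows that $\F_i\cap\C(Z_i)$ has size $\Omega(N_*)$. So it is a piece with core $Z_i$. By Lemma \ref{pieces}, all $Z_i$ are equal to one subspace $T$.

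Let $\kappa=0$. Then each $\F_i$ contains all but $o(N_*)$ members of $\C(T)$. Suppose that some $y\in\F_l$ does not contain $T$, and let $i\ne l$. By (\ref{proj}), $\pi_Tx$ meets $\pi_Ty$ non-trivially for every $x\in\F_i\cap\C(T)$. This contradicts Lemma \ref{counts}(iv). So every $\F_l$ is contained in $\C(T)$, and hence equals it.

Let $\kappa=1$. Split each $\F_i\cap\C(T)$ into its two classes, and call such a part \emph{large} if its size is at least $q^{-D/2}N_*$. A large part is a piece with core $T$, and each family has a large part. Suppose that a large part of $\F_1$ and a large part of $\F_2$ have intersection dimensions congruent to $t+1$ modulo $2$. Then they are cross $(t+1)$-intersecting, contrary to Lemma \ref{pieces}. So each family has exactly one large part, and these lie in the two members $\mathcal H_1,\mathcal H_2$ of a parity pair with vertex $T$. By the hypothesis, $\F_i$ contains almost all of $\mathcal H_i$.

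Let $y\in\F_2$. If $T\not\subseteq y$, then (\ref{proj}) gives $\dim(\pi_Tx\cap\pi_Ty)\ge2$ for almost all $x\in\mathcal H_1$. If $T\subseteq y$ and $y\notin\mathcal H_2$, the same follows from parity. Both contradict Lemma \ref{counts}(iv). So $\F_2\subseteq\mathcal H_2$, and similarly $\F_1\subseteq\mathcal H_1$. The hypothesis forces equality.
\end{proof}

\subsection{The proof of Theorem \ref{main2}}

The listed constructions attain the stated value. Consider a sequence of systems that maximize $\prod_i|\F_i|^{w_i}$. They are maximal and nearly optimal, so we may assume (A) or (B).

\case{Case 1.} (B) holds.

Apply Lemma \ref{balls}. The weighted product is at most $(1+o(1))q^{j\cdot o(d)}\prod_iB_{\rho_i}^{w_i}$. Concentric balls of radii $\rho_1+j,\rho_2,\ldots,\rho_r$ give at least $q^{w_1j(t-2)}\prod_iB_{\rho_i}^{w_i}$. Hence $j=0$. So all $X_i$ consist of the same generator $g$, and by extremality $\F_i$ contains almost all of $\D(g,\rho_i)$.

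Let $x\in\F_i$. Start with the tuple that has $x$ in position $i$ and $g$ elsewhere, and apply Lemma \ref{test} in each position $l\ne i$. This gives $\dim(x\cap g)-\sum_{l\ne i}\rho_l\ge t$, that is, $x\in\D(g,\rho_i)$. By maximality, (ii) holds.

\case{Case 2.} (A) holds.

Proposition \ref{stars} applies directly, unless $r=2$ and the space is $H(2d,q)$, $Q(2d,q)$, $Q^-(2d+1,q)$, or $W(2d-1,q)$ with $q$ even. We now replace the last of these by $Q(2d,q)$. In each case we lift the families to a larger polar space. The lifting changes $d$ and $t$ by at most $2$, and it preserves (A).

Regard $H(2d,q)$ as a hyperplane section of $H(2d+1,q)$. Replace each member $x$ by the $\sqrt q+1$ generators through it. The new families are cross $t$-intersecting, and a star with a $t$-dimensional vertex in the new space has size $(\sqrt q+1)N_D$. By Proposition \ref{stars}, both new families equal such a star. Two lifts of $x$ meet exactly in $x$, so $x$ contains its vertex. This gives (i).

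For a quadric with $e\in\{1,2\}$, regard $V$ as a subspace of codimension $e$ in a hyperbolic quadratic space of rank $d+e$. Each old generator lies in one new generator of each class if $e=1$, and in $q+1$ of each class if $e=2$. Lift $\F_1$ to one class, and lift $\F_2$ to the class for which the intersection dimensions are congruent to $t+1$ modulo $2$. The lifts are cross $(t+1)$-intersecting. The members of a parity pair for these parameters have size $\prod_{i=1}^{D+e-1}(q^i+1)$, which is $N_D$ if $e=1$ and $(q+1)N_D$ if $e=2$. By Proposition \ref{stars}, the lifts form a parity pair whose vertex $T$ has dimension $t$.

If $T\subseteq V$, we obtain (i). This is always the case when $e=2$, since two lifts of $x$ in the same class meet exactly in $x$. Otherwise $e=1$, and we take $p\in T\setminus V$. Then $p^\perp\cap V\cong p^\perp/\langle p\rangle$ is a hyperbolic hyperplane section of $V$, and the lift of each member $x$ is $x+\langle p\rangle$. So $\F_1,\F_2$ is a parity pair of this section, and (iii) holds. \qed

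\section{$r$-wise $t$-intersecting families for polar spaces}

We use the notation of Section 3, with $r\ge3$ and all weights equal to $1/r$.

\begin{lemma}\label{small}
Let $0\le k<r$. The members of a non-empty $r$-wise $(d-k)$-intersecting family $X$ of generators have a common $(d-k)$-subspace.
\end{lemma}

\begin{proof}
Suppose not. Then $|X|\ge2$, so $k\ge1$. Pairwise adjacent generators have a common $(d-1)$-subspace \cite[Section 9.4]{BCN}. Hence two members of $X$ are at distance at least $2$. Starting with these two, repeatedly add a member that lowers the dimension of the intersection. In this way we find at most $k+1\le r$ members whose intersection has dimension less than $d-k$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
Write $D=ra+k$ with $0\le k<r$. Both constructions are $r$-wise $t$-intersecting. Consider a sequence of largest families $\F$, and extend $(\F,\ldots,\F)$ to maximal $r$-cross $t$-intersecting families $\F_1,\ldots,\F_r$. By Lemma \ref{opt} and the concavity of $\phi(0,\cdot)$, they are nearly optimal. If (A) holds, then Proposition \ref{stars} shows that $\F$ is contained in a star $\C(T)$ with $\dim T=t$, and we are done. So assume (B), and apply Lemma \ref{balls}.

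Let $\rho_i$ be the smallest radius. Then $\rho_i=a-s$ for some $s\ge0$, and $j\le k+rs$. Hence
\[
B_a\le|\F|\le|\F_i|\le2q^{(k+rs)o(d)-s(t-2)}B_a,
\]
which forces $s=0$. Thus $j\le k$, and all $a_l$ are $a+o(d)$. Moreover, all but $o(B_a)$ members of $\F$ lie in the $q^{o(d)}$ balls $\D(g,a)$ with $g\in X_i$. Put
\[
X=\{g\in X_i\mid|\F\cap\D(g,a)|\ge q^{-t/2}B_a\}.
\]
Then $|\F|\le(|X|+o(1))B_a$. By extremality and Lemma \ref{counts}(v), we also have $|\F|\ge(N_k-o(1))B_a$. So $|X|\ge N_k$.

Given $g_1,\ldots,g_r\in X$, apply Lemma \ref{test} in every position, with $\A=\F\cap\D(g_l,a)$. This shows that $\dim(g_1\cap\cdots\cap g_r)\ge t+ra=d-k$. By Lemma \ref{small}, $X\subseteq\C(S)$ for a singular $(d-k)$-subspace $S$. Comparing sizes gives $X=\C(S)$.

Finally, let $x\in\F$. Since $r\ge3$, we can choose $g_2,\ldots,g_r\in X$ whose intersection is $S$. Applying Lemma \ref{test} in positions $2,\ldots,r$ of $(x,g_2,\ldots,g_r)$ gives $\dim(x\cap S)\ge t+(r-1)a$. So $\F\subseteq\D(S,a)$, and equality follows.
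\end{proof}

\section{Some inequalities}

\begin{lemma}\label{counts}
The following hold in a polar space of rank $d$.
\begin{enumerate}[\rm(i)]
\item $q^{b(n-b)}\le{n\brack b}\le4q^{b(n-b)}$, \ $\log N_j=j^2/2+O(j)$, \ and \ $N_{j-s}\le q^{\binom s2-s(j-1)}N_j$.
\item If $\dim S=d-j$ and $a\le d-j$, then $\log|\D(S,a)|=\phi(j,a)+O(d)$.
\item The sequence $B_a$ is log-concave, and $B_{a-1}\le q^{a-d+2}B_a$ for $1\le a\le d-3$.
\item Fix a generator $y$. The proportion of generators $x$ with $\dim(x\cap y)\ge s$ is at most $4q^{-\binom s2}$, and the proportion with $x\cap y=0$ is at least $1/5$. If $e=0$, then at least $2/5$ of each class satisfy $\dim(x\cap y)\le1$.
\item If $\dim S=d-j$ and $a\le d-j-3$, then $|\D(S,a)|\ge(1-q^{j+a-d+3})N_jB_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the product formulas and $\prod_{i\ge1}(1-2^{-i})>1/4$. Part (ii) follows from (i) and (\ref{size}).

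Let $K_a={d\brack a}q^{ae+\binom a2}$ be the size of a sphere of radius $a$. The ratio
\[
\frac{K_a}{K_{a-1}}=\frac{q^{d-a+1}-1}{q^a-1}\,q^{a-1+e}
\]
decreases with $a$ and is at least $q^{d-a-1}$. Partial sums of a log-concave sequence are log-concave, and $B_{a-1}\le2K_{a-1}$ in the stated range. This gives (iii).

The first proportion in (iv) is at most ${d\brack s}N_{d-s}/N_d$, and we apply (i). The second is $K_d/N_d\ge\prod_{i\ge0}(1+2^{-i})^{-1}>1/5$. If $e=0$, then $K_{d-1}\ge K_d$, and these two spheres lie in different classes.

For (v), the last term of (\ref{size}) equals
\[
N_jK_a\prod_{0\le i<a}\frac{q^{d-i}-q^j}{q^{d-i}-1}\ge(1-q^{j+a-d})N_jK_a,
\]
and $K_a\ge(1-q^{a-d+2})B_a$ by (iii).
\end{proof}

\begin{lemma}\label{opt}
For $0\le\delta\le1$, let $f^*(\delta)$ be the maximum of
\[
f(j,a_1,\ldots,a_r)=\frac{j^2}2+\sum_iw_i\Bigl(a_i-\frac{a_i^2}2\Bigr)
\]
over non-negative real numbers with $j+\sum_ia_i\le\delta$. If $\delta>0$, then every maximum point has $j+\sum_ia_i=\delta$. Moreover, either $j=0$ and $\delta<1$, or $j=\delta>\max_iw_i$.
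\end{lemma}

\begin{proof}
The function increases with $j$, so the constraint is tight. When mass is moved between $j$ and $a_i$, the second derivative is $1-w_i>0$. Hence $ja_i=0$ for all $i$. If $j=0$ and $\delta=1$, then $f<1/2=f(1,0,\ldots,0)$, which is impossible. If $j=\delta$, then moving mass $s>0$ to $a_i$ changes $f$ by $s(w_i-\delta)+(1-w_i)s^2/2$. This cannot be positive, so $w_i<\delta$.
\end{proof}

\begin{lemma}\label{global}
Consider $Q^+(2n-1,q)$, $H(2n-1,q)$, or $W(2n-1,q)$ with $q$ odd, where $n\to\infty$. Let $\nu$ be a probability measure on the generators, and let $h(v)=\nu(\{x\mid v\in x\})$. Suppose that $\nu(x)\le q^{o(n^2)}/N_n$ for all $x$, and that $h(v)\le q^{-\Omega(n)}$ for all $v\ne0$. Then
\[
\|h\|^2:=\sum_{v\in V}h(v)^2\le1+q^{1-e}+q^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform measure. Suppose that $x$ has density at most $q^{o(n^2)}$ with respect to $\mu$. Then the first estimate in Lemma \ref{counts}(iv) gives, for every generator $y$,
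\begin{equation}\label{moment}
\E|x\cap y|^3\le q^{o(n)}.
\end{equation}
In particular $\|h\|^2\le q^{o(n)}$. Define $h_0$ from $\mu$ as $h$ is defined from $\nu$, and put $g=h-h_0$. The sum of $h_0$ over any generator is
\[
1+\frac{q^n-1}{q^{n-1+e}+1}\le1+q^{1-e}.
\]
So $g$ is orthogonal to $h_0$, and $\|h_0\|^2\le1+q^{1-e}$. It remains to show that $\|g\|^2\le q^{-\Omega(n)}$.

\case{Step 1.} Passing to a random quotient.

Choose $x$ according to $\nu$, and then a uniform subspace $U\subseteq x$ of dimension $u=\lfloor n/2\rfloor$. For $\bar v\in U^\perp/U$, let $g_U(\bar v)$ be the sum of $g$ over the coset $\bar v$. Let $h^U(\bar v)$ be the conditional probability, given $U$, that $\bar v\in x/U$. Then
\[
\|g\|^2=\E\sum_{v\in x}g(v)=\E\sum_{\bar v}g_U(\bar v)h^U(\bar v),
\]
so $\|g\|^4\le\E\|g_U\|^2\cdot\E\|h^U\|^2$.

With probability at least $1-q^{-n}$, the law of $U$ has density at least $q^{-n}$ at the chosen $U$, relative to the uniform law on singular $u$-subspaces. In that case the conditional law of $x$ has density at most $q^{o(n^2)}$ on $\C(U)$. Then $\|h^U\|^2\le q^{o(n)}$, by (\ref{moment}) in $U^\perp/U$. In any case $\|h^U\|^2\le q^n$. Hence $\E\|h^U\|^2\le q^{o(n)}$, and it suffices to prove $\E\|g_U\|^2\le q^{-\Omega(n)}$.

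\case{Step 2.} A formula for three generators.

For generators $x,y,z$, with $U$ uniform in ${x\brack u}$, put
\[
k(x,y,z)=\sum_{v_1\in y,\ v_2\in z}\Pr[\,v_1-v_2\in U,\ v_1\in U^\perp\,],\qquad\Pi=|x\cap y|\,|y\cap z|\,|z\cap x|.
\]
We claim that
\begin{equation}\label{triple}
k(x,y,z)=(1+q^{1-e})\,|x\cap y\cap z|+O(q^{1-u}\Pi).
\end{equation}
Only the pairs in $E=\{(v_1,v_2)\in y\times z\mid v_1-v_2\in x\}$ contribute. In these polar spaces each generator is its own orthogonal complement. So $|E|=q^{3n}/|x+y+z|=q^n|x\cap y\cap z|$. There are four kinds of pairs in $E$.
\begin{itemize}
\item The pairs with $v_1=v_2\in x$ contribute $|x\cap y\cap z|$.
\item The pairs with $v_1=v_2\notin x$ contribute at most $q^{-u}|y\cap z|$.
\item The pairs with $v_1\ne v_2$ and $v_1\in x$ contribute at most $q^{u-n}|x\cap y||x\cap z|$.
\item Each remaining pair contributes nothing if $\langle v_1,v_2\rangle\ne0$. Otherwise it contributes
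\[
{n-2\brack u-1}\Big/{n\brack u}=q^{1-n}\bigl(1+O(q^{-u})\bigr).
\]
\end{itemize}
There are at most $2\Pi$ pairs of the first three kinds. So (\ref{triple}) follows once we show that $q^{-e}|E|+O(q^{n/2}\Pi)$ pairs in $E$ satisfy $\langle v_1,v_2\rangle=0$.

In the hyperbolic case all pairs do, since $v_1$, $v_2$ and $v_1-v_2$ are singular. In the other cases, consider the form $\omega((v_1,v_2),(v_1',v_2'))=\langle v_1,v_2'\rangle$ on $E$. Since $\langle v_1-v_2,v_1'-v_2'\rangle=0$, it is symmetric in the symplectic case and skew-Hermitian in the Hermitian case. If $(v_1,v_2)$ lies in its radical $E_0$, then
\[
v_1\in y\cap\bigl(z\cap(x+y)\bigr)^\perp=(y\cap z)+(x\cap y).
\]
Given $v_1$, there are at most $|x\cap z|$ choices for $v_2$. Hence $|E_0|\le\Pi$.

After scaling, $\xi\mapsto\omega(\xi,\xi)$ is a quadratic form over the field of order $q^e$, and its polarization has radical $E_0$. In the symplectic case this uses that $q$ is odd. So each non-trivial Gauss sum of this form has modulus $\sqrt{|E||E_0|}\le q^{n/2}\Pi$. This gives the required number of zeros.

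\case{Step 3.} Averaging.

Expanding the square, we have
\[
\E\|g_U\|^2=\sum_{x,y,z}\nu(x)\,(\nu-\mu)(y)\,(\nu-\mu)(z)\,k(x,y,z).
\]
By (\ref{moment}) and H\"older's inequality, $\Pi$ has mean at most $q^{o(n)}$ under each of the four product measures that occur. So (\ref{triple}) gives
\[
\E\|g_U\|^2\le(1+q^{1-e})\sum_vh(v)g(v)^2+q^{-u+o(n)}.
\]
Now $g(0)=0$, we have $h(v)\le q^{-\Omega(n)}$ for $v\ne0$, and $\|g\|^2\le\|h\|^2\le q^{o(n)}$. Hence the right side is at most $q^{-\Omega(n)}$, as required.
\end{proof}

\end{document}
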